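\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]
{\par\noindent\textbf{#1:}\quad}{\hfill$\square$\par\medskip}

\begin{document}

\title{Categoricity of Abelian $p$-Groups\\ in the Hyperarithmetical Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each computable ordinal $\alpha$, we determine which computable Abelian
$p$-groups are relatively $\Delta^0_\alpha$ categorical. We prove that
$\Delta^0_\alpha$ categoricity implies relative $\Delta^0_\alpha$
categoricity for Abelian $p$-groups if and only if $\alpha$ is an odd natural
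number. For reduced groups, the implication holds if and only if $\alpha$ is
finite.
\end{abstract}

\section{Introduction and Preliminaries}

Two computable presentations of one structure may be isomorphic only by way of
a complicated function, and effective categoricity measures how complicated
that function has to be. Let $\alpha\geq1$ be a computable ordinal. A
computable structure is \emph{$\Delta^0_\alpha$ categorical} if any two of its
computable copies are $\Delta^0_\alpha$ isomorphic. It is \emph{relatively
$\Delta^0_\alpha$ categorical} if it is $\Delta^0_\alpha(\mathcal B)$
isomorphic to each of its copies $\mathcal B$, computable or not. For
$\alpha=1$ one speaks of computable categoricity.

The relative notion has a syntactic description. A \emph{Scott family} is a
set of formulas over finitely many parameters such that each tuple satisfies
one of them, and tuples satisfying the same one are automorphic over the
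parameters. Ash, Knight, Manasse, and Slaman \cite{AKMS} and Chisholm \cite{C}
proved that a computable structure is relatively $\Delta^0_\alpha$ categorical
exactly when it has a c.e.\ Scott family of computable $\Sigma_\alpha$
formulas.

From now on, \emph{group} means countable Abelian $p$-group. Call $G$ a
\emph{GS group} if it has one of the forms
\[
F\oplus\bigoplus_{\omega}\Z(p^\infty),\qquad
F\oplus\Z(p^\infty)^r\oplus\bigoplus_\omega\Z(p^m),
\]
where $F$ is finite and $r,m\geq0$ are integers. Goncharov \cite{G} and Smith
\cite{S} showed that the computably categorical groups are exactly the GS
groups. Their result holds relative to any oracle. Calvert, Cenzer, Harizanov,
and Morozov \cite{CCHM} proved that these groups are relatively computably
categorical, so the two notions agree for $\alpha=1$. They also identified the
relatively $\Delta^0_2$ categorical direct sums of cyclic and quasicyclic
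groups, and gave some lower bounds for longer groups.

Downey, Melnikov, and Ng \cite{DMN16} partially reduced $\Delta^0_2$
categoricity of such direct sums to the same problem for equivalence
structures, and solved a problem from \cite{CCHM}. The two notions differ for
$\alpha=2$; see Kach and Turetsky \cite{KT} for equivalence structures, and
\cite{DMN16} and Fokina, Harizanov, and Turetsky \cite{FHT} for groups. At
higher levels, Barker \cite{B} computed the back-and-forth relations of a
reduced group, and obtained categoricity results under effectiveness
assumptions on its Ulm invariants. Alvir, Csima, and MacLean \cite{ACM}
extended these relations to pairs of reduced groups. They bounded the Scott
complexity of reduced groups, and determined it when the length is a limit
ordinal.

We treat all levels and all computable groups, with no assumption on the
divisible part or on the Ulm invariants. Write $\lh(G)$ for the \emph{length}
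of $G$, the least $\delta$ with $p^\delta G=p^{\delta+1}G$. The divisible part
is $D(G)=p^{\lh(G)}G$, and the \emph{reduced part} is $G/D(G)$. The Ulm
subgroups are $G^\beta=p^{\omega\beta}G$. Products of ordinals have their usual
meaning, so $2(\lambda+n)=\lambda+2n$ for limit $\lambda$.

\begin{defn}
Let $\lh(G)=\omega\gamma+n$ with $n$ finite. Put
\[
\kappa(G)=\begin{cases}
2\gamma & \text{if $\gamma>0$ and $G^\gamma$ is finite,}\\
2\gamma+1 & \text{if the first case fails and $G^\gamma$ is a GS group,}\\
2\gamma+2 & \text{if $G^\gamma$ is not a GS group.}
\end{cases}
\]
\end{defn}

\begin{theorem}\label{A}
A computable group $G$ is relatively $\Delta^0_\alpha$ categorical if and only
if $\alpha\geq\kappa(G)$.
\end{theorem}

\begin{theorem}\label{B}
Let $1\leq n<\omega$. Suppose that a computable group $G$ is $\Delta^0_n$
categorical but not relatively $\Delta^0_n$ categorical. Then $n=2k$ for some
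$k$, the length of $G$ is $\omega k$, the rank of $D(G)$ is infinite, and the
reduced part of $G$ has no computable copy.
\end{theorem}

Thus for odd $n$, a computable group is $\Delta^0_n$ categorical exactly when
$\kappa(G)\leq n$. For reduced groups this holds for every finite $n$.

\begin{theorem}\label{main}
Let $\alpha\geq1$ be a computable ordinal.
\begin{enumerate}
\item Every $\Delta^0_\alpha$ categorical group is relatively
$\Delta^0_\alpha$ categorical if and only if $\alpha$ is finite and odd.
\item Every reduced $\Delta^0_\alpha$ categorical group is relatively
$\Delta^0_\alpha$ categorical if and only if $\alpha$ is finite.
\end{enumerate}
\end{theorem}

We use \cite{F,K} for group theory and \cite{AK} for computable infinitary
formulas. The height $\hgt(x)$ is $\infty$ for $x\in D(G)$, and otherwise is
the $\delta$ with $x\in p^\delta G\setminus p^{\delta+1}G$. The Ulm invariant
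$u_\delta(G)$ is the dimension of $(p^\delta G)[p]/(p^{\delta+1}G)[p]$, where
$A[p]=\{x\in A:px=0\}$. We often use the implication
\begin{equation}\label{gap}
\hgt(x)=\delta\ \text{ and }\ \hgt(px)>\delta+1
\quad\Longrightarrow\quad u_\delta(G)\neq0 .
\end{equation}
To see it, write $px=py$ with $\hgt(y)>\delta$ and consider $x-y$.

By Ulm's theorem, the Ulm invariants and the rank of $D(G)$ determine $G$. We
also need its extension form.

\begin{theorem}\label{ulm}
A height-preserving isomorphism $f$ between finite subgroups of $G$ extends to
an automorphism of $G$.
\end{theorem}

\begin{proof}
For reduced groups this is what the Kaplansky--Mackey proof of Ulm's theorem
shows \cite{K}. In general, let $G=R\oplus D(G)$ and let $A$ be the domain of
$f$. The map induced by $f$ on the projection of $A$ to $R$ extends to an
automorphism $\theta$ of $R$. The restriction of $f$ to $A\cap D(G)$ extends to
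an automorphism $\theta'$ of $D(G)$. Now $f-(\theta\oplus\theta')$ maps $A$
into $D(G)$ and vanishes on $A\cap D(G)$. Since $D(G)$ is injective, this map
is induced by a homomorphism $\eta:R\to D(G)$. The required automorphism is
$(r,d)\mapsto(\theta r,\theta'd+\eta r)$.
\end{proof}

Induction on $\beta$ shows that $G^\beta$ is defined by a $\Pi_{2\beta}$
formula and $p^{\omega\beta+n}G$ by a $\Sigma_{2\beta+1}$ formula \cite{B}.
Hence ``$\hgt(x)=\delta$'' is $\Sigma_{2\gamma}$ whenever
$\delta<\omega\gamma$. Below a fixed computable ordinal, these formulas are
uniformly computable.

Section 2 constructs computable groups with a prescribed first Ulm subgroup.
Section 3 proves Theorem \ref{A}. Section 4 proves Theorem \ref{B} and gives
counterexamples at the even finite levels. Section 5 gives reduced
counterexamples at all infinite levels, which completes the proof of Theorem
\ref{main}.

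\section{Computable Abelian $p$-Groups and Their Ulm Subgroups}

Let $Q$ be the standard computable copy of $\bigoplus_\omega\Z(p^\infty)$. An
embedding of a finite group $A$ into $Q$ extends to any finite $A'\geq A$.
Indeed, extend it to a homomorphism, and add a homomorphism with kernel $A$
whose image lies in unused coordinates. So every $Y$-computable group is
$Y$-computably isomorphic to a $Y$-c.e.\ subgroup of $Q$.

A function $m:\omega\to\omega$ is \emph{limitwise monotonic} if
$\{(i,k):k\leq m(i)\}$ is c.e. If $m$ and $\nu$ are limitwise monotonic and $m$
is nondecreasing, then $m\circ\nu$ is limitwise monotonic. All results of this
section relativize.

\begin{theorem}[Khisamiev \cite{Kh}]\label{khis}
An unbounded direct sum $B$ of cyclic groups has a computable copy if and only
if $\{(n,k):u_n(B)\geq k\}$ is $\Sigma^0_2$ and there is a strictly increasing,
limitwise monotonic $m\geq1$ such that each $\Z(p^{m(i)})$ is a summand of $B$.
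\end{theorem}

The following consequence is also known from this line of work.

\begin{lemma}\label{factor}
Let $G$ be computable with $\lh(G)\geq\omega$. If $\lh(G)>\omega$, or if
$D(G)$ has finite rank, then $G/G^1$ has a computable copy.
\end{lemma}

\begin{proof}
By Pr\"ufer's theorem, $G/G^1$ is a direct sum of cyclic groups. Its Ulm
invariants are the $u_n(G)$, and the relation $u_n(G)\geq k$ is $\Sigma^0_2$.

If $\lh(G)>\omega$, fix $x$ of height $\omega$ and let $W=\{y:py=x\}$.
Otherwise let $W=G[p]\setminus D(G)$. In both cases $W$ is computable, and the
heights of its elements are finite and unbounded. By (\ref{gap}), the Ulm
invariants at these heights are nonzero. Effectively choose $y_j\in W$ of
height at least $j$. Then $f(k)=\min_{j\geq k}\hgt(y_j)$ is nondecreasing and
limitwise monotonic, and $f(k)\geq k$. Take $m(0)=f(0)+1$ and
$m(i+1)=f(m(i))+1$.
\end{proof}

That passing to $G^1$ corresponds to two jumps is the basis of the work of
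Khisamiev \cite{Kh} and of Ash, Knight, and Oates \cite{AKO} on groups of
length less than $\omega^2$. We need additional control over the position of
the Ulm subgroup, so we give a direct proof.

\begin{theorem}\label{inv}
Let $B$ be a computable, unbounded direct sum of cyclic groups. Let $K$ be a
$\Sigma^0_3$ subgroup of $Q$, and let $C\subseteq K$ be c.e. There are a
computable group $H$ and a computable homomorphism $\pi:H\to Q$ such that:
\begin{enumerate}
\item $H/H^1\cong B$;
\item $\pi$ maps $H^1$ isomorphically onto $K$;
\item $H^1\cap\pi^{-1}(C)$ is $\Sigma^0_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $K$ is c.e.\ in $\emptyset''$, the true stage approximation gives a
$\emptyset'$-computable sequence of finite sets $E_s\subseteq Q$ such that each
element of $K$ is in almost all $E_s$, and $E_s\subseteq K$ for infinitely many
$s$. Let $K_s$ be generated by $E_s$ and the part of $C$ enumerated by stage
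$s$.

A \emph{form} is a homomorphism $Q\to\Z(p^\infty)$ that is an integer
combination of finitely many coordinates. If $x\notin K_s$, then some form
vanishes on $K_s$ but not at $x$. For each $s$ in turn, list the zero form and
one such form for each $x\notin K_s$ among the first $s$ elements of $Q$. This
gives a $\emptyset'$-computable sequence of forms $\varphi_i$ with
\begin{equation}\label{forms}
x\in K\iff\varphi_i(x)=0\text{ for almost all }i .
\end{equation}
Given $x\in C$, the oracle $\emptyset'$ can bound the exceptional $i$.

Let $\varphi_{i,s}$ be a computable approximation to $\varphi_i$, and let
$\mu(i)$ be the stage at which it settles. The function $\mu$ is limitwise
monotonic. Take $m$ for $B$ from Theorem \ref{khis}, and put
\[
n_i=m\bigl(2(i+\mu(0)+\dots+\mu(i))\bigr).
\]
This sequence is strictly increasing and limitwise monotonic, and
$n_i\geq\max\{i,\mu(i)\}$. For $(x,b)\in Q\oplus Q$, let
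$\psi_i(x,b)=\varphi_i(x)+b_i$, where $b_i$ is the $i$th coordinate of $b$.
Regard $\Z(p^n)$ as a subgroup of $\Z(p^\infty)$, and define
\[
L=\{h\in Q\oplus Q:\psi_i(h)\in\Z(p^{n_i})\text{ for all }i\}.
\]
Suppose that $p^r(x,b)=0$. If $n_i\geq r$, the $i$th condition is automatic.
If $n_i<r$, then $i<r$ and $\varphi_{i,r}=\varphi_i$. So $(x,b)\in L$ if and
only if $p^{n_i}(\varphi_{i,r}(x)+b_i)=0$ for all $i<r$. It follows that $L$ is
c.e.

We claim that an element $h=(x,b)$ of $L$ is in $p^kL$ if and only if
$\psi_i(h)\in p^k\Z(p^{n_i})$ for all $i$. Necessity is clear. For sufficiency,
choose $x'$ with $p^kx'=x$. For almost all $i$ we have $b_i=0$ and
$p^{n_i}x'=0$, and for these we put $b_i'=0$. For each other $i$, choose
$t_i\in\Z(p^{n_i})$ with $p^kt_i=\psi_i(h)$, and put $b_i'=t_i-\varphi_i(x')$.
Then $(x',b')\in L$ and $p^k(x',b')=h$.

Thus $L^1$ consists of the $(x,b)\in Q\oplus Q$ with $b_i=-\varphi_i(x)$ for
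all $i$. By (\ref{forms}), the first projection satisfies (2) and (3) for $L$.
The claim also shows that $B_0=L\cap(0\oplus Q)=\bigoplus_i\Z(p^{n_i})$ is pure
in $L$. Since $n_i\to\infty$, the first projection maps $L$ onto $Q$, so
$L/B_0$ is divisible. Hence $B_0$ is a basic subgroup of $L$, and
$u_n(L)=u_n(B_0)$ for finite $n$.

Write $B\cong B_0\oplus B_1$. The set $\{n_i:i\in\omega\}$ is $\Delta^0_2$, and
each $\Z(p^{m(2i+1)})$ is a summand of $B_1$. By Theorem \ref{khis}, $B_1$ has a
computable copy. Let $H$ be the direct sum of this copy and an effective
enumeration of $L$, and let $\pi$ be the projection to the first copy of $Q$.
\end{proof}

\section{Relative Categoricity of Abelian $p$-Groups}

The next three lemmas adapt the part of Barker's analysis \cite{B} that we need
to groups with a divisible part. Throughout, $A\leq A'$ are finite subgroups of
$G$. An embedding $f:A\to G$ is a \emph{$\sigma$-isometry} if
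$\min\{\hgt(f(a)),\sigma\}=\min\{\hgt(a),\sigma\}$ for all $a\in A$. It
\emph{preserves} a formula $\varphi$ if $G\models\varphi(\bar a)$ implies
$G\models\varphi(f(\bar a))$. Formulas need not be computable unless we say so.

\begin{lemma}\label{hom}
Let $\sigma$ be a limit ordinal and let $\tau<\sigma$. Every $\sigma$-isometry
$f:A\to G$ extends to a homomorphism $g:A'\to G$ such that
$\min\{\hgt(g(x)),\tau\}=\min\{\hgt(x),\tau\}$ for all $x\in A'$.
\end{lemma}

\begin{proof}
By Theorem \ref{ulm}, the map induced by $f$ in $G/p^\sigma G$ extends to an
automorphism $\theta$. Write $A'/A$ as a direct sum of cyclic groups
$\langle x_i+A\rangle$ of orders $p^{k_i}$, and choose
$y_i\in\theta(x_i+p^\sigma G)$. The element $p^{k_i}y_i-f(p^{k_i}x_i)$ is in
$p^\sigma G$, so it equals $p^{k_i}w_i$ for some $w_i\in p^\tau G$. Extend $f$
by $g(x_i)=y_i-w_i$. Then $g$ agrees with $\theta$ modulo $p^\tau G$.
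\end{proof}

\begin{lemma}\label{ext}
Let $f:A\to G$ be an $\omega\beta$-isometry, and let
$e:A'\cap G^\beta\to G^\beta$ be an embedding that agrees with $f$ on
$A\cap G^\beta$. Then some $\omega\beta$-isometry on $A'$ extends both $f$ and
$e$.
\end{lemma}

\begin{proof}
We may assume that $\beta>0$. The two maps combine to an
$\omega\beta$-isometry on $A+(A'\cap G^\beta)$. Apply Lemma \ref{hom} to it,
with $\tau$ above the heights of all elements of $A'\setminus G^\beta$. The
extension preserves those heights. Its kernel therefore lies in
$A'\cap G^\beta$, and is trivial.
\end{proof}

\begin{lemma}\label{bf}
\begin{enumerate}
\item If $\omega\beta\leq\lh(G)$, then $\omega\beta$-isometries preserve
$\Sigma_{2\beta}$ and $\Pi_{2\beta}$ formulas.
\item If $\omega(\beta+1)\leq\lh(G)$, then each $\omega(\beta+1)$-isometry
$f:A\to G$ extends to an embedding $g:A'\to G$ that preserves $\Pi_{2\beta+1}$
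formulas and maps no element of $A'\setminus A$ into $G^{\beta+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\beta$. The inverse of an isometry is an isometry, so in
(1) it is enough to consider $\Sigma_{2\beta}$ formulas. Part (1) is clear for
$\beta=0$, and at a limit it follows from the earlier cases. Part (2) for
$\beta$ gives (1) for $\beta+1$, by taking $A'$ to contain the existential
witnesses. It remains to derive (2) from (1) for the same $\beta$.

Choose $\tau$ with $\omega\beta<\tau<\omega(\beta+1)$ above the heights of all
elements of $A'\setminus G^{\beta+1}$. Let $g_0$ be the extension of $f$ given
by Lemma \ref{hom}. Since $p^\tau G$ has infinite length, it has a finite direct
summand $P$ containing more than $|A'|$ independent copies of $A'/A$. As
$P\cap G^{\beta+1}=0$, at most $|A'|$ elements of $P$ lie in
$g_0(A')+G^{\beta+1}$. Hence there is $h:A'\to P$ with kernel $A$ whose image
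meets $g_0(A')+G^{\beta+1}$ trivially.

Let $g=g_0+h$. If $g(x)\in G^{\beta+1}$, then $h(x)=0$, so $x\in A$. In
particular $g$ is injective, and it is a $\tau$-isometry. Put $B=g(A')$ and
$M=G^\beta$. By the choice of $\tau$, the map $g^{-1}$ sends $B\cap p^nM$ into
$p^nM$ for every finite $n$.

We must show that $g^{-1}$ preserves $\Sigma_{2\beta+1}$ formulas. Let
$B'\geq B$ be a finite subgroup containing witnesses for such a formula.
Decompose $(B'\cap M)/(B\cap M)$ into cyclic groups, with generators
represented by $x_i$ and with orders $p^{k_i}$. Each $g^{-1}(p^{k_i}x_i)$ is
divisible by $p^{k_i}$ in $M$. So the restriction of $g^{-1}$ to $B\cap M$
extends to a homomorphism $B'\cap M\to M$. Adding a homomorphism with kernel
$B\cap M$, chosen as $h$ was, makes this extension injective. By Lemma
\ref{ext}, $g^{-1}$ extends to an $\omega\beta$-isometry on $B'$. By (1), this
takes witnesses to witnesses.
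\end{proof}

\begin{lemma}\label{lower}
Suppose that $\omega\beta\leq\lh(G)$.
\begin{enumerate}
\item If $G$ has a Scott family of $\Sigma_{2\beta+1}$ formulas, then $G^\beta$
is a GS group.
\item If $\beta>0$ and $G$ has a Scott family of $\Sigma_{2\beta}$ formulas,
then $G^\beta$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the subgroup generated by the parameters.

(1) Given $\bar a$ in $G^\beta$, let $A'\geq A$ contain $\bar a$ and witnesses
for its Scott formula. There is a finitary existential formula $\chi(\bar x)$
saying in $G^\beta$ that some embedding of $A'\cap G^\beta$ fixes
$A\cap G^\beta$ and sends $\bar a$ to $\bar x$. Suppose that $\bar b$ satisfies
$\chi$. Lemma \ref{ext} gives an $\omega\beta$-isometry on $A'$ that fixes $A$
and sends $\bar a$ to $\bar b$. By Lemma \ref{bf}(1), $\bar b$ satisfies the
Scott formula of $\bar a$. So the two tuples are automorphic in $G$ over $A$,
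and hence in $G^\beta$ over $A\cap G^\beta$.

Thus $G^\beta$ has a Scott family of existential formulas. It is computably
categorical relative to an oracle that computes the group and the family, so it
is a GS group.

(2) Suppose that $a\in G^\beta\setminus A$. A disjunct of its Scott formula
that is true of $a$ has the form $\exists\bar u\,\psi$, where $\psi$ is
$\Pi_{2\xi+1}$ for some $\xi<\beta$. Let $A'\geq A$ contain $a$ and the
witnesses. Apply Lemma \ref{bf}(2), for $\xi$, to the identity on $A$. Then
$g(a)$ satisfies the Scott formula of $a$, but $g(a)\notin G^{\xi+1}$. This is
impossible, so $G^\beta\subseteq A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\lh(G)=\omega\gamma+n$. We first show that $G$ has no Scott family of
$\Sigma_\alpha$ formulas when $1\leq\alpha<\kappa(G)$. If $\kappa(G)$ is
$2\gamma+2$ or $2\gamma+1$, use part (1) or part (2) of Lemma \ref{lower},
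respectively, with $\beta=\gamma$. If $\kappa(G)=2\gamma$, then
$\alpha\leq2\beta+1$ for some $\beta<\gamma$. The group $G^\beta$ has infinite
length, so it is not a GS group, and part (1) applies.

Now let $\alpha\geq\kappa(G)$, so that $\gamma$ is computable. Each formula in
our family gives the diagram of a finite group generated by the variables and
the parameters. It also gives the following information about the elements of
that group.

If $\kappa(G)=2\gamma$, the parameters are the elements of $G^\gamma$. Each
other element is assigned an exact height below $\omega\gamma$.

If $\kappa(G)=2\gamma+1$, take a c.e.\ Scott family of existential formulas for
the GS group $G^\gamma$, which exists by \cite{CCHM}, and use its parameters.
Each element is either assigned an exact height below $\omega\gamma$ or
declared to lie in $G^\gamma$. The tuple of elements of the second kind is
required to satisfy a member of that family, with quantifiers restricted to
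$G^\gamma$.

If $\kappa(G)=2\gamma+2$, there are no parameters. Each element is either
assigned an exact height below $\lh(G)$ or declared to lie in $p^{\lh(G)}G$.

In each case we take all formulas of the given shape, satisfiable or not. They
form a c.e.\ set of computable $\Sigma_{\kappa(G)}$ formulas, and every tuple
satisfies one of them. Each formula determines all heights in the generated
subgroup, so by Theorem \ref{ulm} we have a Scott family.
\end{proof}

The same proof, with effectiveness ignored, computes the parameterized Scott
rank of every group.

\begin{cor}
For every group $G$, the least $\alpha\geq1$ such that $G$ has a Scott family
of $\Sigma_\alpha$ formulas is $\kappa(G)$.
\end{cor}

Our counterexamples will depend on the following way of lifting isomorphisms.

\begin{lemma}\label{lift}
Let $G\cong H$ be computable groups and let $\gamma\geq1$ be a computable
ordinal. Suppose that $Z$ computes a complete $\Delta^0_{2\gamma}$ set, the sets
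$G^\gamma$ and $H^\gamma$, and an isomorphism $\theta:G^\gamma\to H^\gamma$.
Then $Z$ computes an isomorphism from $G$ onto $H$.
\end{lemma}

\begin{proof}
The oracle computes $\min\{\hgt(x),\omega\gamma\}$ in both groups. So it
recognizes the finite $\omega\gamma$-isometries from $G$ to $H$ that agree with
$\theta$ on elements of $G^\gamma$. Since $G\cong H$, Lemma \ref{ext} shows that
these maps have the back-and-forth property.
\end{proof}

\section{Categoricity at Finite Levels}

A $Y$-computable group is \emph{$\Delta^0_n$ categorical over $Y$} if any two of
its $Y$-computable copies are $\Delta^0_n(Y)$ isomorphic. The next lemma
relativizes.

\begin{lemma}\label{transfer}
Let $G$ be computable with $\lh(G)\geq\omega$, and suppose that $G/G^1$ has a
computable copy.
\begin{enumerate}
\item For $n\geq1$, $G$ is $\Delta^0_{n+2}$ categorical if and only if $G^1$ is
$\Delta^0_n$ categorical over $\emptyset''$.
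\item If $G^1$ is infinite, then $G$ is not $\Delta^0_2$ categorical.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Theorem \ref{inv} with $B\cong G/G^1$ and $K\cong G^1$. By Ulm's
theorem, the resulting groups are copies of $G$.

(1) Every $\emptyset''$-computable copy of $G^1$ is $\emptyset''$-computably
isomorphic to a $\Sigma^0_3$ subgroup of $Q$, and hence to $H^1$ for some
computable $H\cong G$. Restricting isomorphisms gives the forward implication.
The converse follows from Lemma \ref{lift}.

(2) There is a $\Sigma^0_3$ subgroup $K_1\cong G^1$ of $Q$ with an infinite
c.e.\ subset $C$. Indeed, if $G^1[p]$ is finite, then $G^1$ is a finite direct
sum of cyclic and quasicyclic groups, and $K_1$ can be computable. Otherwise,
embed $G^1$ into $Q$ by finite extensions, using $\emptyset''$. At alternate
steps, send a new element of $G^1[p]$ to the first element of $Q[p]$ outside the
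image. Then $C=Q[p]$ works.

There is also a $\Sigma^0_3$ subgroup $K_2\cong G^1$ of $Q$ with no infinite
$\Sigma^0_2$ subset. Again embed $G^1$ by finite extensions. At step $e$, ask
$\emptyset''$ whether the $e$th $\Sigma^0_2$ set has an element outside the
current image. If it does, forbid one such element forever. The extension
procedure described at the start of Section 2 avoids the forbidden elements if
we count their nonzero coordinates as used.

Let $H_1$ and $H_2$ be the copies of $G$ obtained from $(K_1,C)$ and
$(K_2,\emptyset)$. The first Ulm subgroup of $H_1$ has an infinite $\Sigma^0_2$
subset. That of $H_2$ has none, because $\pi$ is computable and maps it
injectively into $K_2$. So $H_1$ and $H_2$ are not $\Delta^0_2$ isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $\kappa(G)>n$. Each $G^j$ is $\emptyset^{(2j)}$-computable.
If $\lh(G^j)>\omega$, then Lemma \ref{factor} allows us to apply Lemma
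\ref{transfer} to $G^j$, relative to $\emptyset^{(2j)}$.

Suppose that $n=2k+1$. Since $\kappa(G)>2k+1$, the group $G^k$ is not a GS
group. In particular it is not divisible, so $\lh(G^j)>\omega$ for $j<k$. After
$k$ applications of Lemma \ref{transfer}(1), we find that $G^k$ is computably
categorical over $\emptyset^{(2k)}$. This contradicts the theorem of Goncharov
and Smith.

So $n=2k$. Since $\kappa(G)>2k$, we have $\lh(G)\geq\omega k$, and $G^k$ is
infinite. After $k-1$ applications of Lemma \ref{transfer}(1), we find that
$G^{k-1}$ is $\Delta^0_2$ categorical over $Y=\emptyset^{(2k-2)}$. By Lemma
\ref{transfer}(2), $G^{k-1}/G^k$ has no $Y$-computable copy. By Lemma
\ref{factor}, $\lh(G)=\omega k$ and $D(G)$ has infinite rank. If the reduced
part had a computable copy $R$, then $R^{k-1}$ would be a $Y$-computable copy of
$G^{k-1}/G^k$.
\end{proof}

The exception in Theorem \ref{B} occurs at every even level. As noted in
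Section 1, the case $k=1$ is known.

\begin{theorem}\label{even}
For each finite $k\geq1$, some computable group is $\Delta^0_{2k}$ categorical
but not relatively $\Delta^0_{2k}$ categorical.
\end{theorem}

\begin{proof}
Let $Y=\emptyset^{(2k-2)}$. List the $Y$-c.e.\ subgroups of $Q$ as $H_e$, and
list $\omega\times Q$ as $(e_i,z_i)$. Put $n$ into $\Psi$ if, for some $i$ with
$2i<n$, the element $z_i$ has height $n$ in $H_{e_i}$ and $pz_i$ has height
greater than $n+1$. The set $\Psi$ is $\Delta^0_2(Y)$. It is coinfinite, since
each $i$ contributes at most one number, which exceeds $2i$. Let
\[
M=Q\oplus\bigoplus_{n\notin\Psi}\Z(p^{n+1}).
\]
By \cite[Section 2]{CCHM}, if $B$ is a direct sum of cyclic groups and the
relation $u_n(B)\geq j$ is $\Sigma^0_2$, then $Q\oplus B$ has a computable copy.
So $M$ has a $Y$-computable copy.

Suppose that $H_e\cong M$ and $z\in H_e\setminus D(H_e)$. Let $z_i$, with
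$e_i=e$, be the last of $z,pz,p^2z,\dots$ outside $D(H_e)$. By (\ref{gap}), its
height is not in $\Psi$, and so is at most $2i$. Therefore an element $z$ of
$H_e$ is in $D(H_e)$ if and only if $\hgt(z_i)>2i$ for each of the finitely many
$i$ with $(e_i,z_i)$ of the form $(e,p^jz)$. Thus the divisible part is $Y$-c.e.\
in every $Y$-computable copy of $M$.

Applying Theorem \ref{inv} $k-1$ times, with $B=\bigoplus_n\Z(p^n)$, we get a
computable $G$ with $G^{k-1}\cong M$. Then $\kappa(G)=2k+1$. In each computable
copy $H$ of $G$, the subgroup $H^{k-1}$ is $Y$-computable, so $H^k$ is a
$Y$-c.e.\ copy of $Q$. Any two such copies of $Q$ are $Y$-computably isomorphic.
Lemma \ref{lift}, with $Z=Y'$, shows that $G$ is $\Delta^0_{2k}$ categorical.
\end{proof}

\section{Groups of Length $>\omega^2$}

Each application of Lemma \ref{factor} involves a nonuniform choice. Downey,
Melnikov, and Ng \cite{DMN14} showed that the limitwise monotonic functions
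belonging to the Ulm factors of a computable group need not be uniform. Here we
use such nonuniformity to make an Ulm subgroup simple in every computable copy.

Say that $H$ \emph{avoids} a set $\Phi$ of ordinals if $u_\delta(H)=0$ for all
$\delta\in\Phi$. For a computable limit ordinal $\lambda$, we shall find
$\Phi\subseteq\omega\lambda$ such that $H^\lambda$ is $\Delta^0_\lambda$ in
every computable group $H$ avoiding $\Phi$. The main work is to build, at the
same time, a sufficiently long computable group that avoids $\Phi$.

A \emph{tree} is a nonempty subset of $\omega^{<\omega}$ closed under initial
segments. The rank $\rk(t)$ is the supremum of $\rk(t')+1$ over the children
$t'$ of $t$, and is $\infty$ on the ill-founded part. The rank of a tree is that
of its root. Put $\partial^\delta T=\{t\in T:\rk(t)\geq\omega\delta\}$. A node
of rank $\omega\delta+\rho$ in $T$ has rank $\rho$ in $\partial^\delta T$. A
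node is \emph{exposed} if it has a sibling whose rank is at least its own.

For a well-founded tree $T$, let $G(T)$ be generated by the nodes, with the root
equal to $0$ and $pt$ equal to the parent of $t$. We recall some standard facts
\cite{F,R}. Each element is uniquely a finite sum $\sum a_tt$ over nonroot
nodes, with $0\leq a_t<p$. Its height is the least rank in its support. Thus
$G(T)$ is reduced, and $G(T)^\delta\cong G(\partial^\delta T)$ when
$\partial^\delta T\neq\emptyset$. If $T$ is c.e., then $G(T)$ has a computable
copy.

\begin{lemma}\label{exposed}
If $u_\delta(G(T))\neq0$, then some node of rank $\delta$ is exposed or is a
child of the root.
\end{lemma}

\begin{proof}
Let $g=\sum a_tt$ have order $p$ and height $\delta$. Let $u$ be a node of rank
$\delta$ in its support, with parent $v$. If $u$ is not exposed, then all other
proper extensions of $v$ have rank below $\delta$, and are outside the support.
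If also $v$ is not the root, then $v$ has coefficient $a_u\neq0$ in $pg$, a
contradiction.
\end{proof}

We need jump inversion for trees. Results of this kind are familiar from
\cite{AK,AKO}, and we prove the exact form required. Ordinals are given by
notations below a fixed one. The \emph{weight} of a string $t$ is
$w(t)=\sum_i(t(i)+1)$. There are finitely many strings of each weight.

\begin{lemma}\label{trees}
Let $\gamma=\beta+\delta$ with $\delta>0$. From $\beta$, $\gamma$, an index of a
$\Sigma^0_{2\gamma+1}$ tree $S$, and a finite tree $F\subseteq S$, we can compute
an index of a $\Sigma^0_{2\beta+1}$ tree $U$ for which there is an isomorphism
$S\to\partial^\delta U$. This isomorphism fixes $F$ and increases the weight of
every other node.
\end{lemma}

\begin{proof}
We read every index as an index of a tree containing $F$, by adding $F$ and
closing under initial segments. We use effective transfinite recursion on
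$\gamma$.

Write $t\in S$ as $\exists x\,P(t,x)$, where $P$ is $\Pi^0_{2\gamma}$ and there
is at most one witness. For example, $x$ can code the computation enumerating
$t$ from a complete $\Sigma^0_{2\gamma}$ set, together with the least witnesses
for the positive oracle answers. Let $m\geq1$ exceed all entries in $F$. Relabel
the tree by changing the last entry $a$ of each $t\in S\setminus F$ to
$m+2\langle a,x\rangle$, where $x$ is the witness for $t$ and
$\langle a,x\rangle\geq a$. This gives a $\Pi^0_{2\gamma}$ copy $S^*$ of $S$,
and increases weights outside $F$. It now suffices to find $U$ and an
isomorphism $S^*\to\partial^\delta U$ that fixes $F$ and does not decrease
weights.

Suppose that $\gamma=\beta+1$. Choose uniformly $\Sigma^0_{2\beta+1}$ sets $W_t$
such that $t\in S^*$ if and only if $W_t$ is infinite. Call a string
\emph{plain} if it has no entry of the form $m+2l+1$. Consider the plain strings
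$t$ and the strings $t^\frown(m+2l+1)^\frown0^i$ with $t$ plain and $i\leq l$.
Put such a string $u$ into $U$ if $|W_t|\geq w(u)$ for every plain $t\subseteq
u$. A node of $S^*$ has arbitrarily long extensions in $U$, and every other node
has finitely many extensions. So $\partial^1U=S^*$. For other successors
$\gamma$, compose this case with the inductive hypothesis.

Suppose that $\gamma$ is a limit. Take an effective sequence
$\beta=\gamma_0<\gamma_1<\cdots$ with limit $\gamma$, and let
$\gamma_n+\delta_n=\gamma_{n+1}$. Write $S^*=\bigcap_nS_n$ for a decreasing
sequence of uniformly $\Delta^0_{2\gamma_n+1}$ trees. Put $F_{-1}=F$ and
$F_n=F\cup\{t\in S_n:w(t)\leq n\}$. By the Recursion Theorem, there are
uniformly $\Sigma^0_{2\gamma_n+1}$ trees $V_n$ such that $V_n$ is the union of
$F_{n-1}$ and the tree that the inductive hypothesis produces from
$(V_{n+1},F_n)$. Adding a finite tree does not affect $\partial^{\delta_n}$. So
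there are isomorphisms $\iota_n:V_{n+1}\to\partial^{\delta_n}V_n$ that fix $F_n$
and increase all other weights.

A node $v_0$ is in $\partial^\delta V_0$ exactly when there are
$v_1,v_2,\dots$ with $v_n=\iota_n(v_{n+1})$. The weights $w(v_n)$ are
nonincreasing. Hence $v_n=v_{n+1}\in F_n$ for all large $n$, and the eventual
value is in $S^*$. Conversely, each node of $S^*$ is in almost all $F_n$, so it
is the eventual value of exactly one such sequence. This gives the required
isomorphism, with $U=V_0$.
\end{proof}

\begin{theorem}\label{holes}
For each computable limit ordinal $\lambda$, there are a set
$\Phi\subseteq\omega\lambda$ and a c.e.\ tree $X$ of rank $\omega\lambda$ such
that:
\begin{enumerate}
\item if a computable group $H$ avoids $\Phi$, then $H^\lambda$ is
$\Delta^0_\lambda$;
\item no exposed node of $X$, and no child of its root, has rank in $\Phi$.
\end{enumerate}
\end{theorem}

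We describe the construction and then verify it in three lemmas.

Fix an effective sequence $0=\beta_0<\beta_1<\cdots$ with limit $\lambda$. Put
$\sigma_k=\omega\beta_k$, and let $Y_k$ be a complete $\Delta^0_{2\beta_k+1}$
set. Uniformly in $k$, the set $Y_{k+1}$ computes $Y_k''$. List the c.e.\
subgroups of $Q$ as $H_e$. The relation $y\in p^{\sigma_k+c}H_e$ is uniformly
c.e.\ in $Y_k$. A \emph{candidate} is a pair $(e,z)\in\omega\times Q$, and we fix
an effective list of candidates.

Level $k$ of the construction is computable in $Y_k$. It enumerates a tree
$S^k_n$ for each $n$. This tree contains a \emph{spine} $v_0,\dots,v_n$, where
$v_n$ is the root and $v_i$ is a child of $v_{i+1}$. Let $S^k_{n,i}$ be the
subtree with root $v_i$. For a node $v$ of a tree used at level $k$, its
\emph{absolute rank} is $|v|=\sigma_k+\rk(v)$.

By the Recursion Theorem, we may use indices for all these trees in the
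construction. Lemma \ref{trees} then gives uniformly $Y_k$-c.e.\ trees
$U^k_{N,i}$, for $i\leq N$, with the following property. The nodes of
$U^k_{N,i}$ of absolute rank at least $\sigma_{k+1}$ form a copy of
$S^{k+1}_{N,i}$, with the same absolute ranks. Level $k$ only enumerates these
trees and never waits for them, so it runs whatever the indices are. It also
uses a number $b_k$, computed by $Y_k$ from the earlier levels, which we specify
last.

\medskip\noindent\textbf{Teams and markers.}
Fix $k$. A \emph{label} is an ordinal $\xi$ with
$\sigma_k+\omega\leq\xi<\sigma_{k+1}+\omega$. There are \emph{teams}
$0,\dots,k$. Team $j$ has a \emph{base} $r\in\omega$, a list of $k-j$
candidates, and finitely many \emph{markers} with distinct labels. Its marker
$\xi$ has a \emph{position} $c(\xi)\in\omega$, and we always maintain
\begin{equation}\label{space}
\eta<\xi\ \Longrightarrow\ c(\eta)+2\leq c(\xi).
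\end{equation}
For each candidate $(e,z)$ on its list, the team chooses elements $y_\tau$,
indexed by finite, strictly decreasing sequences $\tau$ of labels. When the team
is \emph{initialized}, it receives a large base $r$ and a single marker, with
the least label and with position $r+2$. It then has only the elements
$y_\emptyset=z$.

The team performs tasks of three kinds.
\begin{enumerate}
\item[(T1)] Place a marker with a new label.
\item[(T2)] Suppose that the elements $y_\tau$ are chosen, marker $\xi$ is
placed, and $\tau\xi$ is decreasing. For each candidate $(e,z)$, search for
$y_{\tau\xi}\in p^{\sigma_k+c(\xi)}H_e$ with $py_{\tau\xi}=y_\tau$.
\item[(T3)] Fix a marker $\xi$. For each candidate $(e,z)$, search for a
confirmation that all chosen elements $y_{\tau\xi}$ lie in
$p^{\sigma_k+c(\xi)+1}H_e$. Then increase $c(\xi)$ by one.
\end{enumerate}
A task consists of one search for each candidate, carried out in order. For
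(T1) the searches are trivial.

The team works through an effective list of all goals of the forms ``marker
$\xi$ is placed and $c(\xi)\geq m$'' and ``the elements $y_\tau$ are chosen''.
For the next unmet goal it makes a finite plan of tasks respecting
(\ref{space}). This is possible because room can be made by advancing markers
from the top down. A number is \emph{large} if it exceeds by at least two the
number $b_k$ and all positions and ranks used or planned so far.

At stage $0$ we initialize all teams in order. Team $0$ receives the first $k$
candidates. Whenever team $j+1$ is initialized, it receives the list of team $j$
without the candidate in team $j$'s current search. At stage $s>0$, the least
team $j$ whose current search succeeds within $s$ steps \emph{acts}. Team $k$
has no searches and is always able to act. The action consists of four steps.
\begin{enumerate}
\item Team $j$ completes its task if no search of that task remains, and moves
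on to its next search or task.
\item It updates the trees that it owns.
\item It adopts all trees owned by teams above $j$. It also adopts
$S^k_{b_k+s}$, which at this moment consists of its spine.
\item Teams $j+1,\dots,k$ are initialized in order.
\end{enumerate}
For $n\leq b_k$, the tree $S^k_n$ is just its spine and has no owner.

\medskip\noindent\textbf{Adopting and updating trees.}
To \emph{attach a $c$-path} to a node is to give it a new child of rank $c$
whose extensions form a chain. Whenever we \emph{tie} a node to a marker $\xi$,
we attach a $c(\xi)$-path to it.

Suppose that a team adopts a tree, currently finite of rank $R$. All earlier
bookkeeping for this tree is discarded. The team places new markers
$\sigma_{k+1}+d+i$, for $i\leq R$, with labels above all those it has used or
planned, and with large positions satisfying (\ref{space}). Each node that had
rank $i$ is tied to marker $\sigma_{k+1}+d+i$. The number $N=d+R$ becomes the
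\emph{index} of the tree.

An owner with base $r$ updates a tree of index $N$ by the following rules.
\begin{enumerate}
\item[(U1)] If a marker has just advanced to $c$, attach a $c$-path to every
node tied to it.
\item[(U2)] If a marker has just arrived at $c$, by (T1) or (T3), tie to it
every loose node of rank $c$. A node is \emph{loose} if it is an untied child of
a tied node $v$, is not the top of the latest path attached to $v$, and is not
part of a copy built by (U3).
\item[(U3)] Let $c_0$ be the position of the least marker. For each node $v$
tied to a marker $\sigma_{k+1}+i$, maintain a copy, with root $v$, of the part of
$U^k_{N,i}$ enumerated in $c_0-r-1$ steps. Attach one $r$-path to each nonroot
node of the copy. We assume that at most one nonroot node is enumerated per
step.
\end{enumerate}

The following statements hold after every stage.
\begin{enumerate}
\item[(I1)] A node tied to $\xi$ has rank $c(\xi)+1$ and exactly one child of
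rank $c(\xi)$. Its parent, if any, is tied to a marker with a greater label.
\item[(I2)] A node that is tied or has a sibling has rank at least $r$.
\item[(I3)] The rank of a tied, loose, or exposed node is not the position of a
marker of the owner.
\end{enumerate}
They hold after adoption, by (\ref{space}). When a child of a node tied to $\xi$
becomes loose, it has rank $c(\xi)-1\geq r+1$, which is not a position. Its
extensions form a chain, which is unchanged until a marker $\eta$ arrives at its
rank. Then $\eta<\xi$, and (U2) gives it rank $c(\eta)+1<c(\xi)$, which again is
not a position. The nonroot nodes of the copies in (U3), and the tops of their
$r$-paths, have ranks in $[r,c_0)$. Every remaining untied node is an only child
or the unique child of greatest rank. This proves (I1)--(I3). The root is tied
to $\sigma_{k+1}+N$, so (I1) also ensures that $i\leq N$ in (U3).

\medskip\noindent\textbf{The outcome.}
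Let the \emph{true team} of level $k$ be the least team that acts infinitely
often. It is initialized finitely often and meets all its goals. Each smaller
team is eventually \emph{frozen} in a search that never succeeds. The final
positions of the markers of frozen teams are the \emph{holes} of level $k$. Put
\[
\Phi=\{\sigma_k+c: k\in\omega\text{ and $c$ is a hole of level }k\}.
\]

Ownership passes only to smaller teams, and a team loses all its trees before
it is initialized again. So for $n>b_k$, the tree $S^k_n$ has a final owner and
a final index, which is at least $n$. The tree is infinite if this owner is the
true team, and finite if the owner is frozen. The former holds for almost all
$n$.

The \emph{course} of $n$ is the sequence with $n_0=n$ in which $n_{k+1}$ is the
final index of $S^k_{n_k}$ if that tree is infinite. If the tree is finite, the
course ends at level $k$. Let $b_k$ be the maximum of the numbers $n_k$ for
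those $n\leq k$ whose course reaches level $k$, or $0$ if there are none. This
depends only on the levels below $k$, and is computable from $Y_k$. Finally, let
$X$ consist of a root whose children are the roots of copies of the trees
$S^0_n$. This completes the construction.

\begin{lemma}\label{push}
Suppose that $H_e$ avoids $\Phi$ and that $(e,z)$ is among the first $k$
candidates. If $z\in p^{\sigma_k+\omega}H_e$, then
$z\in p^{\sigma_{k+1}+\omega}H_e$.
\end{lemma}

\begin{proof}
The tasks maintain $\hgt(y_{\tau\xi})\geq\sigma_k+c(\xi)$. By (\ref{space}) and
the hypothesis on $z$, we therefore have $\hgt(y_\tau)\geq\sigma_k+c(\xi)+2$
whenever $y_\tau$ is chosen, $\xi$ is placed, and $\tau\xi$ is decreasing. So
every search for $(e,z)$ in (T2) succeeds.

Suppose that a team is frozen in a search for $(e,z)$ in (T3). Then $c(\xi)$ is
a hole, and some $y_{\tau\xi}$ has height exactly $\sigma_k+c(\xi)$. The height
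of $py_{\tau\xi}=y_\tau$ is greater by at least two. By (\ref{gap}), $H_e$ does
not avoid $\Phi$, a contradiction.

Thus no team is frozen on $(e,z)$, and $(e,z)$ is on the final list of the true
team. That team chooses every $y_\tau$, and all its markers tend to infinity. So
each $y_\tau$ has height at least $\sigma_k+\omega$. Since
$y_{\tau\xi}=py_{\tau\xi\eta}$ for every label $\eta<\xi$, induction on $\xi$
gives $\hgt(y_{\tau\xi})\geq\xi$. Hence $\hgt(z)$ exceeds every label.
\end{proof}

Call $S^k_n$ \emph{good} if its root has absolute rank below $\omega\lambda$,
and no exposed node or spine node has absolute rank in $\Phi$.

\begin{lemma}\label{finitegood}
If $S^k_n$ is finite, then it is good.
\end{lemma}

\begin{proof}
We must check that no exposed node or spine node has a hole of level $k$ as its
rank. If $n\leq b_k$, all holes exceed $n$. Otherwise the final owner is a frozen
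team $j$, and the spine nodes are tied. Holes of smaller teams are below the
base of $j$, so (I2) excludes them. Holes of $j$ are excluded by (I3). Greater
teams were initialized after the last action of $j$, so their holes exceed all
ranks in the tree.
\end{proof}

\begin{lemma}\label{infinitegood}
Suppose that $S^k_n$ is infinite, with final index $N$, and that $S^{k+1}_N$ is
good. Then $S^k_n$ is good, and the two roots have the same absolute rank.
\end{lemma}

\begin{proof}
The final owner is the true team. So every tied node has infinite rank, and each
copy in (U3) is a full copy of the corresponding $U^k_{N,i}$. Attaching the
$r$-paths keeps finite ranks finite and does not change infinite ranks. Untied
nodes outside these copies have finite rank.

Let $\rho_0<\dots<\rho_N$ be the absolute ranks of the spine nodes
$v_0,\dots,v_N$ of $S^{k+1}_N$. They are at least $\sigma_{k+1}$ and are not in
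$\Phi$. By (I1) and induction on labels, a node $v$ tied to $\xi<\sigma_{k+1}$
has $\sigma_k+\omega\leq|v|\leq\xi$. Continuing the induction, a node $v$ tied to
$\sigma_{k+1}+i$ has $|v|=\rho_i$. Indeed, its copy of $U^k_{N,i}$ gives it this
absolute rank, and all its other children have absolute rank below $\rho_i$. So
the root has absolute rank $\rho_N$, and no tied node has absolute rank in
$\Phi$. This covers the spine.

Suppose that $u$ is exposed and $|u|\in\Phi$. All holes of level $k$ lie below
the base of the true team, so $u$ has infinite rank by (I2). Since $\Phi$ misses
$[\sigma_k+\omega,\sigma_{k+1})$, we have $|u|\geq\sigma_{k+1}$. As $u$ is not
tied, it lies in a copy of some $U^k_{N,i}$. It corresponds to a nonroot node
$u'$ of $S^{k+1}_{N,i}$ with $|u'|=|u|$.

Take a sibling of $u$ whose rank is at least that of $u$. If it lies in the same
copy, then $u'$ is exposed. Otherwise it is tied, with absolute rank $\rho_{i'}$
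for some $i'<i$. Then $u'$ is a child of $v_i$ with $|u'|\leq\rho_{i-1}$, so
either $u'=v_{i-1}$ or $u'$ is exposed. Each case contradicts the goodness of
$S^{k+1}_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holes}]
By the choice of the numbers $b_k$, the course of $n$ ends at or before level
$n$. Apply Lemma \ref{finitegood} to its last tree, and then apply Lemma
\ref{infinitegood} backwards along the course. This shows that every $S^0_n$ is
good, which gives (2). It also shows that $S^0_n$ has rank at least $\sigma_k$ if
the course of $n$ reaches level $k$. Courses are nondecreasing, and almost all
trees at each level are infinite. So for each $k$, almost all courses reach level
$k$. Therefore $X$ has rank exactly $\omega\lambda$.

For (1), we may assume that $H=H_e$. Given $z\in H_e$, find $k$ such that $(e,z)$
is among the first $k$ candidates. By repeated use of Lemma \ref{push}, $z\in
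H^\lambda$ if and only if $\hgt(z)\geq\sigma_k+\omega$. The oracle $Y_{k+1}$
decides this uniformly, so $H^\lambda$ is $\Delta^0_\lambda$.
\end{proof}

\begin{theorem}\label{infinite}
For each infinite computable ordinal $\alpha$, some computable reduced group is
$\Delta^0_\alpha$ categorical but not relatively $\Delta^0_\alpha$ categorical.
\end{theorem}

\begin{proof}
Write $\alpha=\lambda+n$, with $\lambda$ a limit and $n$ finite. If $n+1=2j$, let
$T_0$ be a computable tree of rank $\omega j$. If $n+1=2j+1$, let $T_0$ be a
computable tree whose root has infinitely many children, all of rank $\omega j$.
In either case, $K=G(T_0)$ is infinite and $\kappa(K)=n+1$.

Take $\Phi$ and $X$ from Theorem \ref{holes}. Form $T$ by making each nonroot
node of $T_0$ the root of a new copy of $X$. Let $G$ be a computable copy of the
reduced group $G(T)$. Since $\partial^\lambda T\cong T_0$, we have
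$G^\lambda\cong K$ and $\kappa(G)=\alpha+1$. By Theorem \ref{A}, $G$ is not
relatively $\Delta^0_\alpha$ categorical.

By Lemma \ref{exposed} and Theorem \ref{holes}(2), $G$ avoids $\Phi$. Let $H$ be
any computable copy of $G$. By Theorem \ref{holes}(1), both $G^\lambda$ and
$H^\lambda$ are $\Delta^0_\lambda$ copies of $K$. Since $K$ is relatively
$\Delta^0_{n+1}$ categorical, they are $\Delta^0_{\lambda+n}$ isomorphic. As
$2\lambda=\lambda$, Lemma \ref{lift} gives a $\Delta^0_\alpha$ isomorphism from
$G$ onto $H$.
\end{proof}

Theorem \ref{main} now follows from Theorems \ref{B}, \ref{even}, and
\ref{infinite}.

\section{Open Problems}

Relative categoricity is completely described by Theorem \ref{A}, but two
questions about plain categoricity remain. At finite levels, the only undecided
groups are the exceptional ones of Theorem \ref{B}. By Lemma \ref{transfer}(1),
such a group is $\Delta^0_{2k}$ categorical exactly when $G^{k-1}$ is
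$\Delta^0_2$ categorical over $\emptyset^{(2k-2)}$. So all finite levels reduce
to relativizations of one problem, which is studied in \cite{DMN16}.

\begin{problem}
Let $B$ be a direct sum of cyclic groups with no computable copy, such that
$Q\oplus B$ has a computable copy. When is $Q\oplus B$ $\Delta^0_2$ categorical?
\end{problem}

By Theorems \ref{A} and \ref{B}, a $\Delta^0_n$ categorical group is relatively
$\Delta^0_{n+1}$ categorical. The groups of Theorem \ref{infinite} are likewise
relatively $\Delta^0_{\alpha+1}$ categorical.

\begin{problem}
For infinite $\alpha$, is every $\Delta^0_\alpha$ categorical group relatively
$\Delta^0_{\alpha+1}$ categorical?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ACM} R.~Alvir, B.~F.~Csima, and L.~MacLean, Scott complexity of reduced
Abelian $p$-groups, arXiv:2407.06940.

\bibitem{AK} C.~J.~Ash and J.~F.~Knight, \emph{Computable Structures and the
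Hyperarithmetical Hierarchy}, Elsevier, 2000.

\bibitem{AKMS} C.~Ash, J.~Knight, M.~Manasse, and T.~Slaman, Generic copies of
countable structures, \emph{Ann. Pure Appl. Logic} 42 (1989).

\bibitem{AKO} C.~Ash, J.~Knight, and S.~Oates, Recursive Abelian $p$-groups of
small length, unpublished manuscript.

\bibitem{B} E.~Barker, Back and forth relations for reduced Abelian $p$-groups,
\emph{Ann. Pure Appl. Logic} 75 (1995).

\bibitem{CCHM} W.~Calvert, D.~Cenzer, V.~S.~Harizanov, and A.~Morozov, Effective
categoricity of Abelian $p$-groups, \emph{Ann. Pure Appl. Logic} 159 (2009);
arXiv:0805.1889.

\bibitem{C} J.~Chisholm, Effective model theory vs.\ recursive model theory,
\emph{J. Symbolic Logic} 55 (1990).

\bibitem{DMN14} R.~Downey, A.~G.~Melnikov, and K.~M.~Ng, Iterated effective
embeddings of Abelian $p$-groups, \emph{Internat. J. Algebra Comput.} 24 (2014).

\bibitem{DMN16} R.~Downey, A.~G.~Melnikov, and K.~M.~Ng, Abelian $p$-groups and
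the Halting problem, \emph{Ann. Pure Appl. Logic} 167 (2016).

\bibitem{FHT} E.~Fokina, V.~Harizanov, and D.~Turetsky, Computability-theoretic
categoricity and Scott families, \emph{Ann. Pure Appl. Logic} 170 (2019).

\bibitem{F} L.~Fuchs, \emph{Infinite Abelian Groups}, Vols.~I and II, Academic
Press, 1970 and 1973.

\bibitem{G} S.~S.~Goncharov, Autostability of models and Abelian groups,
\emph{Algebra and Logic} 19 (1980).

\bibitem{KT} A.~M.~Kach and D.~Turetsky, $\Delta^0_2$-categoricity of
equivalence structures, \emph{New Zealand J. Math.} 39 (2009).

\bibitem{K} I.~Kaplansky, \emph{Infinite Abelian Groups}, University of Michigan
Press, 1954.

\bibitem{Kh} N.~G.~Khisamiev, Constructive Abelian groups, in \emph{Handbook of
Recursive Mathematics}, Vol.~2, North-Holland, 1998.

\bibitem{R} L.~A.~Rogers, Ulm's theorem for partially ordered structures related
to simply presented Abelian $p$-groups, \emph{Trans. Amer. Math. Soc.} 227
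(1977).

\bibitem{S} R.~L.~Smith, Two theorems on autostability in $p$-groups, in
\emph{Logic Year 1979--80}, Lecture Notes in Math.\ 859, Springer, 1981.

\end{thebibliography}

\end{document}
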